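\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\defn}[1]{\emph{#1}}
\def\zz{\mathbb Z}
\def\Pb{\mathbf P}
\def\Eb{\mathbf E}
\def\ve{\varepsilon}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cK{\mathcal K}

\title{Non-monotonicity of first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the distributional form of the Hammersley--Welsh monotonicity
conjecture on $\zz^d$, for all $d\ge 2$. We prove the conjecture for the means
when most weights are zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of our intuition about \emph{percolation} rests on the belief that farther
points are harder to reach. As an asymptotic statement this is usually easy to
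justify. As an exact comparison between two consecutive points on a line, it has
resisted proof since Hammersley and Welsh raised the question in 1965,
see~$\S$\ref{ss:hist}.

Assign i.i.d.\ weights $w_e\ge 0$ to the edges of $\zz^d$. The \defn{passage time}
$T(u,v)$ is the infimum of the weights of paths from $u$ to~$v$. Let
$x_n:=(n,0,\ldots,0)$ and $T_n:=T(0,x_n)$. The \emph{monotonicity conjecture} says
that $\Eb T_n$ is nondecreasing in~$n$. In its stronger, \emph{distributional form},
it says that $\Pb(T_n\le t)$ is nonincreasing in $n$, for every~$t$. We show that
the latter can fail at every step: the farther the point, the more likely it is
to be reached by time one.

\begin{thm}\label{t:main}
Let $d\ge2$, let $\ve>0$ be sufficiently small, and suppose that
$$
\Pb(w_e=0)=1-\ve,\qquad \Pb(w_e=1)=\ve-2\ve^2,\qquad \Pb(w_e=2)=2\ve^2.
$$
Then
$$
\Pb(T_n\le 1)\,<\,\Pb(T_{n+1}\le 1)\qquad\text{for all } n\ge1.
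$$
\end{thm}

The effect is already visible for $d=2$ and $n=1$. The cheapest ways to have
$T_n\ge2$ are to surround one endpoint by edges of weight~$2$, or both endpoints by
edges of weight~$1$. When the endpoints are adjacent, two edges of weight $1$ get
replaced by one edge of weight~$2$, which is twice as likely. This gives
$\Pb(T_1\ge2)\sim34\ve^8$ and $\Pb(T_2\ge2)\sim33\ve^8$. The difficulty in the
theorem is to make one value of $\ve$ work for all~$n$.

The means behave as conjectured, for these weights and for many others.

\begin{thm}\label{t:mean}
For every $d\ge 2$ there is $\ve_0>0$ with the following property. If
$0<\Pb(w_e>0)\le\ve_0$ and $\Eb T_1<\infty$, then the sequence $\{\Eb T_n\}$ is
strictly increasing and strictly concave.
\end{thm}

The conjecture for the means with general weights remains open. In
Section~\ref{sec:gen} we prove monotonicity of \emph{connection probabilities} in
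bond percolation with $p$ close to~$1$. We also give a version of
Theorem~\ref{t:main} with positive continuous weights.

\section{Proof of Theorem~\ref{t:mean}}\label{sec:mean}

In the rest of the paper, $\ve:=\Pb(w_e>0)$ is positive and sufficiently small in
terms of~$d$. The constants $C,c>0$ depend only on $d$ and may change from line to
line. An edge is \defn{closed} if $w_e>0$, and \defn{open} otherwise. We write
$\cC(v)$ for the vertex set of the open cluster of~$v$. Two sets of vertices
\defn{abut} if they are disjoint and joined by an edge. They \defn{touch} if they
intersect or abut.

Let $h(v)$ be the infimum of the weights of infinite self-avoiding paths from $v$,
and let
$$
\Delta_n:=h(0)+h(x_n)-T_n\,,\qquad
V_n:=\Pb\bigl(\text{$\cC(0)$ and $\cC(x_n)$ are finite and touch}\bigr).
$$

\begin{lemma}\label{l:ratio}
For all $n\ge1$, we have $V_n\le 3\ve^{2d-2}\,V_{n-1}$. If $\Eb T_1<\infty$, then also
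$$
0\,<\,\Eb\Delta_n\,\le\,3\ve^{2d-2}\,\Eb\Delta_{n-1}\,<\,\infty.
$$
\end{lemma}

\begin{proof}
We prove both parts at once. For the second part, let $\Phi_n:=\Delta_n$. For the
first part, replace all positive weights by $1$, and let $\Phi_n$ be the indicator of
$\{h(0)\ge1,\ h(x_n)\ge1,\ T_n\le1\}$, so that $\Eb\Phi_n=V_n$. In steps $(0)$--$(3)$
we allow $n=0$.

\smallskip\noindent
$(0)$ \emph{Contours.} Call two edges neighbors if they lie on a common unit square.
\defn{Components} of a set of edges always refer to this relation. We use two
standard facts, where $\partial S$ is the set of edges with exactly one end in~$S$.

\smallskip

(F1) If both $S$ and its complement are connected, then $\partial S$ has one component.

(F2) Given $r$ edges, there are at most $C^{m+r}$ sets of $m$ edges in which every
component contains one of the given edges.

\smallskip\noindent
Fact (F2) is the usual bound on connected sets in a graph of bounded degree. For (F1),
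suppose $A\ne\partial S$ is a component. Every unit square meets $A$ in an even number
of edges, and thus so does every cycle. But an edge of $A$ and an edge of
$\partial S\setminus A$ can be joined, inside $S$ and outside $S$, into a cycle which
meets $A$ once. This argument also applies in a box.

A \defn{contour} is a set $\partial S$ as in (F1) with $S$ finite. It \defn{encloses}
the vertices of $S$, and it is an \defn{$n$-contour} if $0,x_n\in S$. Filling in the
holes of a finite connected set $B$ gives its \defn{outer contour}, a subset
of~$\partial B$.

Let \defn{hyperplane $i$} be the set of vertices with first coordinate~$i$. Let
\defn{layer $i$} be the set of edges inside it, and let \defn{slab $i$} be the set of
edges between hyperplanes $i$ and $i+1$. Denote by $\sigma_n$ the set of $n$ edges on
the axis between $0$ and~$x_n$. In each of the layers $0,\ldots,n$, an $n$-contour has
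at least two edges in each of the $d-1$ directions. It also has an edge of the axis on
each side of~$\sigma_n$. Thus its size is at least
$$
M_n:=(2d-2)(n+1)+2.
$$

\smallskip\noindent
$(1)$ \emph{Patterns.} A \defn{pattern} of length $n$ is a finite set of edges $K$ which
contains an $n$-contour, and in which every component meets $\sigma_n$ or contains an
$n$-contour. Its \defn{excess} is $k(K):=|K|-M_n\ge0$. An $n$-contour of size at most $m$
has an edge on the axis within distance $m$ of the origin. By (F2), there are therefore
at most $C^m$ patterns of length $n$ and size~$m$.

The \defn{rim} $N(K)$ consists of the edges outside $K$ which lie in $\sigma_n$ or have a
neighbor in~$K$. We say that $K$ \defn{occurs} if all edges of $K$ are closed and all
edges of $N(K)$ are open. This has probability
$$
q(K):=\ve^{|K|}(1-\ve)^{|N(K)|}.
$$

Let $\cK$ be the union of those components of closed edges which meet $\sigma_n$ or
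contain an $n$-contour. It is a.s.\ finite, by (F2) and the Borel--Cantelli lemma. If
there is a closed $n$-contour, then $\cK$ is a pattern which occurs. Every pattern which
occurs is a union of components of $\cK$, including all those which meet~$\sigma_n$. So
two different patterns can occur only if two components of $\cK$ contain $n$-contours,
in which case $k(\cK)\ge M_n$.

\smallskip\noindent
$(2)$ \emph{Locality.} A superscript $K$ indicates that all weights outside $K$ are
replaced by zero. We claim that $T_n^K=T_n$ if $K$ occurs or $K=\cK$.

For $0<t<T_n$, the ball $B_t:=\{v:T(0,v)<t\}$ is connected, and all edges of
$\partial B_t$ are closed. Let $S$ be the connected component of $x_n$ in the complement
of~$B_t$. Then $\partial S\subseteq\partial B_t$ meets $\sigma_n$, so
$\partial S\subseteq K$ by~(F1). Hence every path from $0$ to $x_n$ uses an edge of
$K\cap\partial B_t$. An edge $e$ lies in $\partial B_t$ for a set of $t$ of measure at
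most~$w_e$, and integrating over $t$ proves the claim.

Similarly, $h^{\cK}=h$ at $0$ and at~$x_n$. Indeed, for $0<t<h(0)$ the ball $B_t$ is
finite by K\H{o}nig's lemma. Its outer contour meets $\sigma_n$ or is an $n$-contour, so
it lies in~$\cK$, and we integrate as before. We conclude that $\Phi_n^{\cK}=\Phi_n$, and
that $\Phi_n^K\le\Phi_n$ whenever $K$ occurs.

Let $t_\ast$ be the largest $t\ge0$ such that some $n$-contour has all weights at
least~$t$. Then
\begin{equation}\label{eq:delta}
0\,\le\,\Phi_n\,\le\,\Delta_n\,\le\,2\,t_\ast|\cK|.
\end{equation}
To see this, we may assume that all weights outside $\cK$ are zero. Then $\Delta_n\ge0$,
since all edges outside a large box are open. Now take an optimal path from $0$ to~$x_n$.
The set of vertices which can be reached from it along edges of weight at most $t_\ast$
is infinite, as otherwise its outer contour would contradict the definition of~$t_\ast$.
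Thus $h(z)\le t_\ast|\cK|$ for some $z$ on the path, and $\Delta_n\le 2h(z)$. This
proves~\eqref{eq:delta}. In particular, $\Phi_n=0$ unless $\cK$ is a pattern.

\smallskip\noindent
$(3)$ \emph{Large patterns.} Let $\mu_n:=\int_0^\infty\Pb(w_e>t)^{M_n}\,dt$ be the
expected minimum of $M_n$ weights. Note that $0<\mu_n\le\mu_0\le\Eb T_1$. Exactly $M_n$
edges leave the segment from $0$ to $x_n$, so the event that $\sigma_n$ is open gives
\begin{equation}\label{eq:lower}
\Eb\Phi_n\,\ge\,(1-\ve)^n\mu_n.
\end{equation}
If $k(\cK)=k$ and $t_\ast>t\ge 0$, then some pattern of size $M_n+k$ is closed and has
$M_n$ edges of weight greater than~$t$. This has probability at most
$C^{M_n+k}\ve^k\,\Pb(w_e>t)^{M_n}$. Integrating over $t$ and using~\eqref{eq:delta},
we get
$$
\Eb\bigl[2^{|\cK|}\Phi_n\,;\,k(\cK)=k\bigr]\,\le\,C^{M_n+k}\ve^k\mu_n.
$$
Thus $\Eb\Phi_n<\infty$. For $k>n/4$ we have $M_n\le Ck$, so \eqref{eq:lower} implies
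\begin{equation}\label{eq:large}
\Eb\bigl[2^{|\cK|}\Phi_n\,;\,k(\cK)\ge j\bigr]\,\le\,(C\ve)^j\,\Eb\Phi_n
\qquad\text{for all integers } j>n/4.
\end{equation}
At most $2^{|\cK|}$ patterns occur. Taking $j=M_n\ge4$ and using step $(1)$, we obtain
\begin{equation}\label{eq:sum}
Z_n\,:=\,\sum_K\Eb\bigl[\Phi_n^K\,;\,K\text{ occurs}\bigr]\,\le\,(1+C\ve^4)\,\Eb\Phi_n\,,
\end{equation}
where the sum is over all patterns of length~$n$.

\smallskip\noindent
$(4)$ \emph{Contraction.} Slab $i\in\{0,\ldots,n-1\}$ is \defn{good} for $K$ if $K$ has no
edges in it, and has exactly $2d-2$ edges in each of the layers $i$ and $i+1$. Each extra
edge spoils at most two slabs, so $K$ has at least $n-2k(K)$ good slabs.

Suppose that slab $i$ is good, and let $\partial S\subseteq K$ be an $n$-contour. Then $S$
has the same cross-section in hyperplanes $i$ and $i+1$, and the edges of $K$ in these two
layers form the boundary of this cross-section. The cross-section is an interval when
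$d=2$, and a single vertex when $d\ge3$.

Translate everything to the right of slab $i$ one step to the left, so that hyperplanes
$i$ and $i+1$ are identified. Let $K'$ be the image of~$K$. Neighbors in $K$ map to
neighbors or to the same edge, and $n$-contours in $K$ map to $(n-1)$-contours. Hence $K'$
is a pattern of length $n-1$ with the same excess. The pair $(K',i)$ determines $K$, which
is the full preimage of~$K'$. Every unit square lifts to a unit square, so
$|N(K')|\le|N(K)|$ and
\begin{equation}\label{eq:contract}
q(K)\,\le\,\ve^{2d-2}\,q(K').
\end{equation}

Transfer the weights from $K$ to $K'$, discarding those in layer $i+1$. We claim that
$\Phi_{n-1}^{K'}\ge\Phi_n^K$. Since slab $i$ costs nothing to cross, every path after the
contraction lifts to a path of the same weight. Thus $h$ does not decrease at either
endpoint. Next, the outer end of an edge of $K$ in layer $i$ or $i+1$ is joined to infinity
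by a ray which avoids~$K$. So if $\Delta_n^K>0$, an optimal path from $0$ to $x_n$ does not
use such an edge, and its image has the same weight. The claim follows.

\smallskip\noindent
$(5)$ \emph{Counting.} Given that $K$ occurs, its weights are i.i.d.\ with the law of $w_e$
conditioned to be positive. By step $(4)$, the patterns for which a given slab is good
contribute at most $\ve^{2d-2}Z_{n-1}$ to~$Z_n$. There are $n$ slabs, and at least $n/2$ of
them are good when $k(K)\le n/4$. Therefore,
$$
(1-C\ve)\,\Eb\Phi_n\,\le\,\Eb\bigl[\Phi_n\,;\,k(\cK)\le n/4\bigr]\,\le\,2\ve^{2d-2}Z_{n-1}\,,
$$
where the first inequality follows from~\eqref{eq:large}. Now apply~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
By translation invariance, $\Eb T_n=\Eb\Delta_0-\Eb\Delta_n$. By Lemma~\ref{l:ratio}, we
have $0<\Eb\Delta_n<\frac12\Eb\Delta_{n-1}$ for all $n\ge1$. This implies both assertions.
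\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{sec:main}

We compare the neighborhoods of $0$ and $x_n$ with two independent copies. Let $A$ be
either the cluster $\cC(0)$ or the ball $\cB:=\{v:T(0,v)\le1\}$. For finite $S$, the event
$\{A=S\}$ depends only on the edges incident to $S$, and forces $\partial S$ to be closed.
Hence, for disjoint finite sets $S,S'$ joined by exactly $s\ge0$ edges,
\begin{equation}\label{eq:joint}
\Pb\bigl(A=S,\ \cC(x_n)=S'\bigr)\,=\,\ve^{-s}\,\Pb(A=S)\,\Pb\bigl(\cC(x_n)=S'\bigr).
\end{equation}
Let $J_n^A$ be the sum of $\Pb(A=S)\,\Pb(\cC(x_n)=S')$ over finite sets $S,S'$ which abut.
Let $Q_n^A$ be the same sum over finite sets which touch. Write $\alpha$ for the probability
that $\cC(0)$ is finite. The case $s=0$ of~\eqref{eq:joint} gives
\begin{equation}\label{eq:apart}
\Pb\bigl(\text{$A$ and $\cC(x_n)$ are finite and do not touch}\bigr)
\,=\,\alpha\,\Pb(A\text{ is finite})-Q_n^A.
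\end{equation}

\begin{lemma}\label{l:slide}
We have \,$Q_n^A\le J_n^A+J_{n+1}^A+J_{n+2}^A+\ldots$
\end{lemma}

\begin{proof}
Suppose that $S$ and $S'$ intersect. Slide $S'$ to the right, and stop one step after the
last position in which it meets~$S$. The resulting set $S'+x_m$, where $m\ge1$, abuts~$S$.
For each $m$ this map is injective, and
$\Pb(\cC(x_n)=S')=\Pb(\cC(x_{n+m})=S'+x_m)$.
\end{proof}

We omit the superscript when $A=\cC(0)$. By~\eqref{eq:joint} we have $J_n\le\ve V_n$, so
Lemmas~\ref{l:ratio} and~\ref{l:slide} give
\begin{equation}\label{eq:Q}
Q_n\,\le\,J_n+C\ve^3V_n\,\le\,2\ve V_n.
\end{equation}

Denote by $V_n'$ the probability that $\cC(0)$ and $\cC(x_n)$ are finite, disjoint, and
joined by exactly one edge. The following lemma is proved in the next section.

\begin{lemma}\label{l:pinch}
We have \,$V_n'\ge c\,\ve\,V_n$\, for all $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
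Let $f(n):=\Pb(T_n\ge2)$, and let $\beta$ be the probability that $\cB$ is finite. Write
$a:=h(0)$ and $b:=h(x_n)$. Then $a\ge1$ means that $\cC(0)$ is finite, and $a\ge2$ means
that $\cB$ is finite. By~\eqref{eq:delta}, the event $T_n\ge2$ implies $a+b\ge2$. Now
$$
\mathbf 1_{a+b\ge2}\,=\,\mathbf 1_{a\ge2}+\mathbf 1_{b\ge2}+\mathbf 1_{a\ge1,\,b\ge1}
-\mathbf 1_{a\ge2,\,b\ge1}-\mathbf 1_{a\ge1,\,b\ge2}\,,
$$
so by symmetry
$$
f(n)=2\Pb(a\ge2,\,T_n\ge2)+\Pb(a\ge1,\,b\ge1,\,T_n\ge2)-2\Pb(a\ge2,\,b\ge1,\,T_n\ge2).
$$
Let $U_n$ be the probability that $\cB$ and $\cC(x_n)$ are finite and touch. Let $P_n$ be
the probability that $\cC(0)$ and $\cC(x_n)$ are finite, abut, and are joined only by edges
of weight~$2$. By~\eqref{eq:apart}, the middle term above equals $P_n+\alpha^2-Q_n$. Since
$T_n\ge2$ if and only if $\cB\cap\cC(x_n)=\varnothing$, the other two terms add up to
$2(\beta-U_n-\alpha\beta+Q_n^{\cB})$. Therefore,
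\begin{equation}\label{eq:f}
f(n)-f_\infty\,=\,P_n-Q_n-2U_n+2Q_n^{\cB}\,,
\qquad\text{where }\ f_\infty:=2\beta+\alpha^2-2\alpha\beta.
\end{equation}

A closed edge has weight $2$ with conditional probability $2\ve$, so $P_n\le2\ve V_n$.
By~\eqref{eq:joint}, a pair of sets joined by $s$ edges contributes $2^s$ times as much to
$P_n$ as to~$J_n$. Keeping only the surplus from the pairs with $s=1$, we get
\begin{equation}\label{eq:P}
J_n+\ve V_n'\,\le\,P_n\,\le\,2\ve V_n.
\end{equation}

Next, we show that $U_n\le C\ve^4V_n$. Suppose that $\cB$ and $\cC(x_n)$ are finite and
touch. Let $\Gamma$ be the outer contour of~$\cC(0)$. If $x_n$ lies in a finite connected
component of the complement of $\cC(0)$, let $\Gamma'$ be the boundary of this component.
Otherwise, let $\Gamma':=\varnothing$. Subtract $1$ from all weights on $\Gamma\cup\Gamma'$.
The new cluster of $0$ lies in $\cB$, and the cluster of $x_n$ either merges with it or does
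not change. So both are finite.

These new clusters touch. This is clear if $\cC(0)$ touches~$\cC(x_n)$. Otherwise,
$\cC(x_n)$ touches an old cluster which is joined to $\cC(0)$ by an edge of weight~$1$. That
cluster lies in the same connected component of the complement of $\cC(0)$ as $x_n$, so the
edge is in $\Gamma\cup\Gamma'$ and is now open.

The probability of each old weight on $\Gamma\cup\Gamma'$ is at most $4\ve$ times that of
the new one. Here $\Gamma$ is a contour enclosing $0$, so $|\Gamma|\ge4$, and $\Gamma'$ is
empty or a contour enclosing~$x_n$. By (F2),
$$
U_n\,\le\,V_n\sum_{\Gamma,\,\Gamma'}(4\ve)^{|\Gamma|+|\Gamma'|}\,\le\,C\ve^4V_n.
$$
Since $J_n^{\cB}\le U_n$ by~\eqref{eq:joint}, Lemmas~\ref{l:ratio} and~\ref{l:slide} also
give $Q_n^{\cB}\le C\ve^4V_n$.

Substitute these bounds, \eqref{eq:Q} and~\eqref{eq:P} into~\eqref{eq:f}, and use
Lemma~\ref{l:pinch}. For small $\ve$, we obtain
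$$
c\,\ve^2V_n\,\le\,f(n)-f_\infty\,\le\,3\ve V_n\qquad\text{for all } n\ge1.
$$
Finally, $V_{n+1}\le3\ve^2V_n$ by Lemma~\ref{l:ratio}, and so
\begin{equation}\label{eq:gap}
f(n)-f(n+1)\,\ge\,\bigl(c\,\ve^2-9\ve^3\bigr)V_n\,>\,0,
\end{equation}
as desired.
\end{proof}

\section{Wide clusters and the proof of Lemma~\ref{l:pinch}}\label{sec:pinch}

For $d\ge3$, a good slab has a one-point cross-section, and we can cut the cluster there.
In the plane, a long interval has as few boundary edges as a point, so a good slab can be
arbitrarily wide. Narrowing the cluster abruptly costs a factor of $\ve$ for every row,
which we cannot afford. Instead, we make the cluster longer, narrow it slowly, and then
remove the added length by a sharper form of Lemma~\ref{l:ratio}.

The lemma depends only on which edges are closed, so in this section all closed edges have
weight~$1$. We use the notation from the proof of Lemma~\ref{l:ratio}, with
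$\Eb\Phi_n=V_n$. Let $E$ be the event that $\Phi_n=1$ and $k(\cK)\le n/4$.
By~\eqref{eq:large}, we have $\Pb(E)\ge V_n/2$.

\begin{proof}[Proof of Lemma~\ref{l:pinch} for $d\ge3$]
Let $E_0:=E\cap\{T_n=0\}$. On $E_0$ there are at least $n/2$ good slabs, and each contains
exactly one edge with both ends in~$\cC(0)$. Closing this edge leaves two finite clusters
joined by that edge alone, so the operation can be undone. Thus
$V_n'\ge\frac12\,\ve n\,\Pb(E_0)$.

On $E\setminus E_0$, open an edge $e$ which joins the two clusters. This can only shrink
$\cK$, so the result is in~$E_0$. As in step $(2)$, the edge $e$ was in a component of closed
edges which meets~$\sigma_n$. Hence $e$ lies in the rim of the new $\cK$, which has at most
$Cn$ edges. It follows that $\Pb(E)\le(1+C\ve n)\Pb(E_0)\le CV_n'/\ve$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pinch} for $d=2$]
We proceed in four steps.

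\smallskip\noindent
$(a)$ \emph{A sharper count.} Take a pattern $K$ of length $n$ and excess $k$, and contract
good slabs until none are left. The resulting pattern $K_0$ has length at most $2k$, so there
are at most $C^{k+1}$ choices for it. To recover $K$, it suffices to know how many hyperplanes
were merged into each hyperplane of~$K_0$. Merging happens only at layers between the two
endpoints which have exactly two edges of~$K_0$. There are at most $k+1$ of these, since there
is an extra edge between any two of them. This leaves at most $\binom{n+k}{k}$ choices.
Therefore,
\begin{equation}\label{eq:sharp}
\sum_K q(K)\,e^{k(K)}\,\le\,C\ve^{M_n}\sum_{k\ge0}\binom{n+k}{k}(C\ve)^k
\,\le\,C\ve^{M_n}e^{C\ve n}.
\end{equation}
For $n\le1/\ve$, this gives $V_n\le C\ve^{M_n}$. On the other hand, cutting the straight
segment at one edge gives $V_n'\ge\ve^{M_n+1}(1-\ve)^n$. This proves the lemma in that range,
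and from now on $n\ge1/\ve$.

\smallskip\noindent
$(b)$ \emph{Pinched patterns.} Give weight $1$ to the edges of a pattern $K$, and weight $0$ to
all other edges. Call $K$ \defn{linked} if $T_n^K\le1$. Note that a path of weight at most $1$
from $0$ to $x_n$ stays in $S$, for every $n$-contour $\partial S\subseteq K$.

A linked pattern is \defn{pinched} if, for some such $S$, one of the slabs $0,\ldots,n-1$ has
exactly one edge with both ends in $S$, and this edge is in~$K$. Every path as above uses this
\defn{pinch}, which is therefore unique. If $K$ occurs, then $T_n=T_n^K=1$, and the pinch is the
only edge joining $\cC(0)$ to~$\cC(x_n)$. Let $Y_n$ be the sum of $q(K)$ over pinched patterns of
length~$n$. As in~\eqref{eq:sum}, we have
\begin{equation}\label{eq:YV}
Y_n\,\le\,V_n'+C\ve^4V_n.
\end{equation}

The boundary of the straight segment together with one edge of $\sigma_n$ is a pinched pattern.
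Hence $Y_n\ge n\ve^{M_n+1}(1-\ve)^{Cn}\ge\ve^{M_n}e^{-C\ve n}$. Choose a pinched pattern with
probability $q(K)/Y_n$. By~\eqref{eq:sharp} and Jensen's inequality, its expected excess is at
most $C\ve n$. So the expected number of good slabs is at least $(1-C\ve)n$. Contracting a good
slab keeps a pattern pinched, and \eqref{eq:contract} gives $(1-C\ve)\,nY_n\le n\ve^2Y_{n-1}$.
Iterating, we get
\begin{equation}\label{eq:Y}
Y_{n+r}\,\le\,e^{C\ve r}\ve^{2r}\,Y_n\qquad\text{for all } n\ge1/\ve,\ r\ge0.
\end{equation}

\smallskip\noindent
$(c)$ \emph{Choosing a block.} Let $K$ be a linked pattern with at least one good slab. Fix an
$n$-contour $\partial S\subseteq K$ and an optimal path $\gamma$ from $0$ to~$x_n$. The good slabs
cut $K$ into \defn{blocks}: a leftmost block, a rightmost block, and possibly some interior ones.
If $T_n^K=1$, let $D$ be the block which contains the edge of $K$ on~$\gamma$. If $T_n^K=0$, let $D$
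be the leftmost block. The rightmost case is the mirror image of the leftmost case, so we omit it.

If $D$ is interior, it runs from hyperplane $a$ to hyperplane $b$, where the cross-sections of $S$
are intervals of rows $I$ and~$I'$. If $D$ is leftmost, define $b$ and $I'$ in the same way, and let
$a:=0$ and $I:=\{0\}$. Let
$$
\ell:=b-a,\qquad \kappa:=|D|-2(\ell+1),
$$
and let $H$ be the smallest interval containing $I\cup I'$. None of the slabs $a,\ldots,b-1$ is good,
so $\ell\le2\kappa$.

We claim that $|H|\le\kappa$. It suffices to show that every row of $H$ contains a horizontal edge
of~$D$. Consider the part of the row with first coordinate in $[a,b]$, or in $(-\infty,b]$ if $D$ is
leftmost. This part meets $S$, because $\gamma$ crosses from $I$ to $I'$ inside~$S$. If it has no
edges of $D$, then it lies entirely in~$S$. In the leftmost case this is impossible, since $S$ is
finite. In the interior case it joins $I$ to $I'$ at no cost. The parts of $\gamma$ before its first
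visit to $I$ and after its last visit to $I'$ also cost nothing, contradicting $T_n^K=1$.

Every component of $D$ meets $\sigma_n$ or contains an edge in a layer next to a good slab. Indeed,
otherwise it would be a component of $K$ which neither meets $\sigma_n$ nor contains an $n$-contour.
By (F2), there are at most $C^\kappa$ choices for $D$, given $a,b,I,I'$ and~$\kappa$.

\smallskip\noindent
$(d)$ \emph{Replacing the block.} Let $\lambda:=\lceil1/\ve\rceil$, $m:=3\kappa\lambda+1$ and
$r:=m-\ell\ge0$. Remove $D$, and translate the part of $K$ to its right by $r$ steps to the right.
Divide the $m$ slabs between hyperplanes $a$ and $a+m$ into $\kappa$ windows of length $\lambda$,
then a single slab, and then $2\kappa$ more windows of length~$\lambda$.

We fill this gap with a region whose cross-sections are intervals. Start with $I$. In the first
$|I|-1$ windows, shrink it to its lowest row. Keep this row across the single slab. In the subsequent
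windows, first grow the interval to $H$ and then shrink it to~$I'$. Rows are added and removed in a
fixed order, one per window, and unused windows have no changes. Since $|H|\le\kappa$, there are
enough windows. Each change can be placed at any of the $\lambda$ slabs of its window. With $\nu$
changes in total, this gives $\lambda^\nu\ge\ve^{-\nu}$ regions.

Form $\widetilde K$ by inserting the following edges in place of~$D$:

\smallskip

$\circ$ \ the $2(m+1)+\nu$ boundary edges of the region between hyperplanes $a$ and $a+m$,

$\circ$ \ the edge of the region in the single slab,

$\circ$ \ the edge from $(-1,0)$ to the origin, if $D$ is leftmost.

\smallskip\noindent
The region and the remaining parts of $S$ form a connected set $\widetilde S$ without holes, since the
two are glued along full cross-sections which are intervals. Thus
$\partial\widetilde S\subseteq\widetilde K$ is an $(n+r)$-contour. Every component of $\widetilde K$
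meets this contour or $\sigma_{n+r}$, by the argument at the end of step~$(c)$. The initial and final
parts of $\gamma$ can be joined through the region at cost~$1$. Therefore, $\widetilde K$ is a pinched
pattern of length $n+r$.

We have $|\widetilde K|\le|K|+2r+\nu+2-\kappa$ and $|N(\widetilde K)|\le|N(K)|+Cm$. Summing over the
regions and using $\ve m\le C\kappa$, we get
$$
\sum_{\widetilde K}q(\widetilde K)\,\ge\,\ve^{2r+2-\kappa}e^{-C\kappa}\,q(K).
$$
Conversely, suppose we know $\widetilde K$, $\kappa$, $\ell$ and the type of the block. The pinch
determines $a$, and thus $I$, $I'$ and $K\setminus D$. This leaves at most $C^\kappa$ choices for~$K$.
By~\eqref{eq:Y}, the sum of $q(K)$ over all $K$ with given $\kappa$ and $\ell$ is at most
$$
C^\kappa\ve^{\kappa-2-2r}\,Y_{n+r}\,\le\,C^\kappa\ve^{\kappa-2}\,Y_n.
$$
On the event $E$, the pattern $\cK$ is linked and has a good slab. Summing over $\kappa\ge1$ and
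$0\le\ell\le2\kappa$, we conclude that $V_n\le2\Pb(E)\le CY_n/\ve$. Together with~\eqref{eq:YV}, this
proves the lemma.
\end{proof}

\section{Generalizations and applications}\label{sec:gen}

\subsection{Connection probabilities}
Let $\tau_p(n)$ be the probability that $0$ and $x_n$ are connected in Bernoulli bond percolation on
$\zz^d$ with parameter~$p$. This is $\Pb(T_n\le0)$, for $p=1-\ve$. So the next result shows that the
inequality in Theorem~\ref{t:main} is reversed at time zero.

\begin{thm}\label{t:perc}
For every $d\ge2$ there is $p_0<1$, such that $\tau_p(n)>\tau_p(n+1)$ for all $n\ge0$ and
$p_0\le p<1$.
\end{thm}

\begin{proof}
Let $W_n\le V_n$ be the probability that $0$ and $x_n$ lie in the same finite cluster. If both clusters
are infinite, they coincide by~\eqref{eq:delta}. By~\eqref{eq:apart}, both are finite with probability
$V_n+\alpha^2-Q_n$. Inclusion--exclusion now gives
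$$
\tau_p(n)-(1-\alpha)^2\,=\,V_n+W_n-Q_n.
$$
By~\eqref{eq:Q}, the right-hand side lies between $V_n/2$ and $2V_n$. The result follows from
Lemma~\ref{l:ratio}.
\end{proof}

\subsection{Continuous weights}
In Theorem~\ref{t:main} the edges of weight zero percolate, and one might suspect that this is the cause
of the failure. It is not.

\begin{cor}\label{c:cont}
For every $d\ge2$, there is an absolutely continuous weight distribution on $(0,\infty)$, with all
exponential moments finite, such that the following holds. For all $1\le n<m$, there are arbitrarily
large $t$ with \,$\Pb(T_n\ge t)>\Pb(T_m\ge t)$.
\end{cor}

\begin{proof}
Fix $j\ge2$, and first consider the weights in Theorem~\ref{t:main}, with $\ve$ small in terms of~$j$.
By \eqref{eq:lower} and~\eqref{eq:gap}, we have $f(n)-f(m)\ge\ve^{M_j+3}$ for all $1\le n<m\le j$.

Let $\Lambda_j:=[-R,R]^d$, where $R:=j+M_j+10$, and let $e_j$ be the number of its edges. Suppose that all
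paths from $0$ to $x_m$ inside $\Lambda_j$ have weight at least~$2$. Step $(2)$ in the proof of
Lemma~\ref{l:ratio}, applied in the box, gives a closed cutset for each $0<t<2$. Each cutset has one
component and meets~$\sigma_m$. If none of them reaches the boundary of the box, then they separate $0$
from $x_m$ in $\zz^d$, and so $T_m\ge2$. By (F2), the remaining case has probability at most $\ve^{M_j+4}$.

Now let
$$
w_e\,:=\,u_e+\sum_{j\ge2}L_j\,\eta_e^{(j)},
\qquad\text{where}\quad L_j:=1+e_j\Bigl(1+2\sum_{2\le i<j}L_i\Bigr).
$$
Here $u_e$ is uniform on $(0,1)$, the variable $\eta_e^{(j)}$ is as in Theorem~\ref{t:main} with parameter
$\ve_j$, and all of these are independent. Take $\ve_j$ small enough for the bounds above, and decreasing so
fast that
$$
\ve_j\le e^{-jL_j}\qquad\text{and}\qquad e_j\sum_{i>j}\ve_i\le\ve_j^{M_j+4}.
$$
The first condition gives finite exponential moments.

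Write $f_j$ for $f$ with parameter $\ve_j$, and let $1\le n<m\le j$. Clearly, $\Pb(T_n\ge2L_j)\ge f_j(n)$. On
the other hand, $T_m<2L_j$ if some path from $0$ to $x_m$ in $\Lambda_j$ has $\eta^{(j)}$-weight at most $1$,
and all $\eta^{(i)}$ with $i>j$ vanish on~$\Lambda_j$. Thus
$\Pb(T_m\ge2L_j)\le f_j(m)+2\ve_j^{M_j+4}<f_j(n)$.
\end{proof}

\section{Final remarks}\label{sec:finrem}

\subsection{}\label{ss:hist}
First passage percolation and the monotonicity problem were introduced in~\cite{HW}; see~\cite{ADH} for a
survey. When the paths are confined to the strip between the two endpoints, monotonicity can fail at short
distances, see Joshi~\cite{Jos} and van den Berg~\cite{vdB}. Those examples use the boundary of the strip.
We know of no earlier counterexample for unrestricted passage times on~$\zz^d$.

\subsection{}
For the means, Alm and Wierman~\cite{AW} proved monotonicity and concavity along the boundary of a half-plane.
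There are also results for Euclidean models~\cite{How}, and for essentially one-dimensional graphs at large
distances~\cite{Ahl}. On $\zz^d$ itself, Gou\'er\'e~\cite{Gou} proved monotonicity for all $n$ when the weights
are bounded away from zero and have a narrow range. Theorem~\ref{t:mean} treats the opposite regime.

\subsection{}
Monotonicity of $\tau_p(n)$ for small $p$ is due to de Lima, Procacci and Sanchis~\cite{LPS}. See~\cite{AG} for
oriented percolation, and~\cite{CL} for the failure of monotonicity in the distance on transitive graphs. The
asymptotics of finite connections were found in~\cite{BPS} for $d\ge3$ and $p$ close to $1$, and in~\cite{CIL}
for $d=2$. The planar asymptotics have a different form, because of the wide clusters we met in
Section~\ref{sec:pinch}. Our proofs use neither result.

\subsection{}
Several of our tools are classical. The proof of (F1) follows Tim\'ar~\cite{Tim}. Splitting a contour into flat
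pieces and excitations goes back to the work of Dobrushin~\cite{Dob} and Gallavotti~\cite{Gal} on Ising
interfaces. Sliding one shape until it just touches another, as in Lemma~\ref{l:slide}, is familiar from the
study of lattice animals and polygons, see Madras~\cite{Mad}.

\subsection{}
The surplus in~\eqref{eq:P} comes from the inequality $\Pb(w_e\ge2)>\Pb(w_e\ge1)^2$, and disappears for
memoryless weights. Our argument thus says nothing about exponential weights, i.e., the \emph{Richardson model}.
Is $T_n$ stochastically increasing in that case?

\begin{thebibliography}{ADH}

\bibitem[Ahl]{Ahl}
D.~Ahlberg, Asymptotics of first-passage percolation on one-dimensional graphs,
\emph{Adv.\ Appl.\ Probab.}~\textbf{47} (2015), 182--209.

\bibitem[AW]{AW}
S.~E.~Alm and J.~C.~Wierman, Inequalities for means of restricted first-passage times in percolation theory,
\emph{Combin.\ Probab.\ Comput.}~\textbf{8} (1999), 307--315.

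\bibitem[AG]{AG}
E.~D.~Andjel and L.~F.~Gray, Extreme paths in oriented 2D percolation, arXiv:1411.0956.

\bibitem[ADH]{ADH}
A.~Auffinger, M.~Damron and J.~Hanson, \emph{50 years of first-passage percolation}, AMS, Providence, RI, 2017.

\bibitem[vdB]{vdB}
J.~van den Berg, A counterexample to a conjecture of J.~M.~Hammersley and D.~J.~A.~Welsh concerning
first-passage percolation, \emph{Adv.\ Appl.\ Probab.}~\textbf{15} (1983).

\bibitem[BPS]{BPS}
G.~A.~Braga, A.~Procacci and R.~Sanchis, Ornstein--Zernike behavior for Bernoulli bond percolation on $\zz^d$
in the supercritical regime, \emph{Commun.\ Pure Appl.\ Anal.}~\textbf{3} (2004).

\bibitem[CIL]{CIL}
M.~Campanino, D.~Ioffe and O.~Louidor, Finite connections for supercritical Bernoulli bond percolation in 2D,
\emph{Markov Process.\ Related Fields}~\textbf{16} (2010).

\bibitem[CL]{CL}
A.~M.~Campos and B.~N.~B.~de Lima, The probability of connection between two vertices cannot be monotone with
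the distance for Bernoulli percolation on transitive graphs, arXiv:2601.00291.

\bibitem[Dob]{Dob}
R.~L.~Dobrushin, Gibbs state describing coexistence of phases for a three-dimensional Ising model,
\emph{Theory Probab.\ Appl.}~\textbf{17} (1972).

\bibitem[Gal]{Gal}
G.~Gallavotti, The phase separation line in the two-dimensional Ising model,
\emph{Comm.\ Math.\ Phys.}~\textbf{27} (1972).

\bibitem[Gou]{Gou}
J.-B.~Gou\'er\'e, Monotonicity in first-passage percolation, \emph{ALEA}~\textbf{11} (2014).

\bibitem[HW]{HW}
J.~M.~Hammersley and D.~J.~A.~Welsh, First-passage percolation, subadditive processes, stochastic networks, and
generalized renewal theory, in \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 1965, 61--110.

\bibitem[How]{How}
C.~D.~Howard, Differentiability and monotonicity of expected passage time in Euclidean first-passage
percolation, \emph{J.~Appl.\ Probab.}~\textbf{38} (2001).

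\bibitem[Jos]{Jos}
V.~M.~Joshi, First-passage percolation on the plane square lattice, \emph{Sankhy\=a Ser.~A}~\textbf{39} (1977).

\bibitem[LPS]{LPS}
B.~N.~B.~de Lima, A.~Procacci and R.~Sanchis, A remark on monotonicity in Bernoulli bond percolation,
\emph{J.~Stat.\ Phys.}~\textbf{160} (2015).

\bibitem[Mad]{Mad}
N.~Madras, A rigorous bound on the critical exponent for the number of lattice trees, animals, and polygons,
\emph{J.~Stat.\ Phys.}~\textbf{78} (1995).

\bibitem[Tim]{Tim}
\'A.~Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc.\ AMS}~\textbf{141} (2013).

\end{thebibliography}

\end{document}
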